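# Prefix normal words can be generated with constant delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We generate all prefix normal words of length $n$ in $O(1)$ worst-case time per word, with $O(n)$ preprocessing and $O(n)$ words of memory. The order can be lexicographic, or a cyclic Gray code in which consecutive words differ in at most two bits. The best previous bounds were $O(n)$ per word in the worst case and $O(\log^2 n)$ amortized. We also prove the conjecture that the critical prefix of a random prefix normal word has expected length $O(\log n)$, and we give a matching lower bound.

## 1. Previous work and new results

A binary word is *prefix normal* if no factor has more 1s than the prefix of the same length. Let $\mathcal L_n$ be the set of prefix normal words of length $n$.

A generation algorithm holds one word in memory, modifies it in place, and *visits* each word of $\mathcal L_n$ once. Its *delay* is the maximum time between consecutive visits. As usual, the time to print a word is not counted. We use a RAM with $O(\log n)$-bit words and make no use of bit-parallelism.

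To our knowledge, the best previous results are the first three rows below. Distances are Hamming distances between consecutive words.

| Source | Order | Time per word |
|---|---|---|
| Cicalese, Lipták, Rossi [5] (Bubble-Flip) | lexicographic, or cyclic with distance $\le3$ | $O(n)$ worst case |
| Burcsi, Fici, Lipták, Raman, Sawada [2] | distance $\le4$ | $O(\log^2n)$ amortized |
| Sawada, Williams, Wong [9] | cyclic with distance $\le2$ | $O(n^{1.864})$ amortized |
| **This paper** | **lexicographic, or cyclic with distance $\le2$** | **$O(1)$ worst case** |

The *position list* of a word is the increasing array of the positions of its 1s, together with the length of that array.

**Theorem 1.** Let $n\ge2$. With $O(n)$ preprocessing time and $O(n)$ words of memory, $\mathcal L_n$ can be generated deterministically in either of the following ways.

1. In lexicographic order with $O(1)$ delay, the current word being held as a position list. A bit array can be maintained as well, in $O(1)$ amortized time per word.
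2. As a cyclic Gray code with distance at most 2 and $O(1)$ delay, the current word being held as a bit array.

The time per word is optimal, and the two qualifications in the statement are unavoidable:

- Lexicographic order cannot have constant delay on a bit array, because $1010\cdots$ is followed by $110^{n-2}$.
- There is no cyclic code with distance 1, because $10^{n-1}$ is the only word of $\mathcal L_n$ at distance 1 from $0^n$.

Our second result concerns the *critical prefix* of a word $w$, its longest prefix of the form $1^s0^t$. Write $\mathrm{cr}(w)$ for its length. The conjecture that the average of $\mathrm{cr}(w)$ over $\mathcal L_n$ is $O(\log n)$ is stated as open in [5], where it is attributed to [3]. The best previous bound was $O(\log^2 n)$ [2].

**Theorem 2.** There is a constant $C_0$ such that a uniformly random $w\in\mathcal L_n$ satisfies
$$\lfloor\tfrac12\log_2 n\rfloor\le \mathrm{cr}(w)\le C_0\log_2 n$$
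with probability $1-O(1/n)$. In particular, $\mathbb E\,\mathrm{cr}(w)=\Theta(\log n)$.

**Method.** Bubble-Flip spends linear time per word finding the first position at which another 1 can be placed. We express this position as an entry of an unbounded knapsack table, and show that it suffices to compute two table entries per word (Sections 2 and 3). Section 4 reduces the memory from quadratic to linear. Section 5 proves Theorem 2 and is independent of the other sections.

## 2. The tree and its knapsack table

In Sections 2–4, positions are numbered $0,\dots,N$, where $N=n-1$. Call a finite or infinite integer sequence $0=a_0<a_1<\cdots$ *admissible* if
$$a_{i+j}\ge a_i+a_j$$
whenever $a_{i+j}$ is defined. The following characterization is known [4].

**Lemma 3.** A nonzero word is prefix normal if and only if its position list is admissible.

*Proof.* Both conditions force the word to begin with 1. Such a word is prefix normal exactly when, for every $i$, no factor with $i+1$ ones is shorter than the shortest prefix with $i+1$ ones. This says that $a_{j+i}-a_j\ge a_i$ for all $i,j$. ∎

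We therefore identify $\mathcal L_n\setminus\{0^n\}$ with the set of admissible sequences $v=(a_0,\dots,a_k)$ with $a_k\le N$. These form a tree with root $(0)$, in which the parent of a node is obtained by deleting its last term. The node $v$ has depth $k$. We write $v\cdot x$ for $(a_0,\dots,a_k,x)$, and $h(v)$ for the height of the subtree rooted at $v$. Leaves have height 0.

For the root, put $g_v(j)=j$. For a node of depth $k\ge1$, put $g_v(0)=0$ and
$$g_v(j)=\max\{a_{i_1}+\dots+a_{i_m}:\ m\ge1,\ \ 1\le i_1,\dots,i_m\le k,\ \ i_1+\dots+i_m=j\}. \tag{1}$$
The *row* of $v$ is the sequence
$$r_v(t)=g_v(k+t),\qquad t\ge1.$$

**Lemma 4.** Let $v=(a_0,\dots,a_k)$ be a node.

(a) The sequence $g_v$ is admissible and begins with $v$. Every admissible sequence $b$ beginning with $v$ satisfies $b_j\ge g_v(j)$ wherever it is defined.

(b) The children of $v$ are the $v\cdot x$ with $r_v(1)\le x\le N$. For $t\ge1$, we have $h(v)\ge t$ if and only if $r_v(t)\le N$. The height $h(v\cdot x)$ is nonincreasing in $x$.

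(c) If $v=u\cdot x$, then
$$r_v(t)=\max\{\,r_u(t+1),\ x+g_v(t)\,\}\qquad(t\ge1), \tag{2}$$
$$g_v(j)=\max_{1\le i\le k}\,\bigl(a_i+g_v(j-i)\bigr)\qquad(j>k). \tag{3}$$

*Proof.* (a) This is clear for the root, so let $k\ge1$. Concatenating decompositions in (1) gives $g_v(i+j)\ge g_v(i)+g_v(j)$. Since $g_v(1)=a_1\ge1$, the sequence is strictly increasing.

If $b$ is admissible and begins with $v$, then $b_j\ge a_{i_1}+\dots+a_{i_m}$ for every decomposition in (1). Hence $b_j\ge g_v(j)$. Taking $b=v$ gives $g_v(j)\le a_j$ for $1\le j\le k$, and the decomposition with one part gives equality.

(b) By (a), every child $v\cdot x$ has $x\ge g_v(k+1)$. Conversely, this inequality implies $x>a_k$ and $x\ge a_i+a_{k+1-i}$ for $1\le i\le k$, so $v\cdot x$ is admissible.

The description of $h(v)$ follows from (a). Monotonicity follows because, by (1), each $g_{v\cdot x}(j)$ is nondecreasing in $x$.

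(c) If $k=1$, both sides of (2) equal $(t+1)x$. Let $k\ge2$. The best decomposition of $k+t$ with no part equal to $k$ has value $g_u(k+t)=r_u(t+1)$. The best one with such a part has value $x+g_v(t)$. This proves (2). Equation (3) follows by removing one part from a decomposition. ∎

The sequence $g_v$ lists the 1s of the greedy infinite extension $\mathrm{flipext}^\omega$ of [5], and (a) restates its extremal property proved there. Equation (2) is the textbook recurrence for unbounded knapsack. The link between superadditivity and knapsack is used for a different purpose in [6].

## 3. Constant delay

We keep a stack with one frame for each node on the path from the root to the current node. The numbers $a_0,\dots,a_k$ are kept in an array. In this section, each node on the path also stores an initial part of its row.

Row entries larger than $N$ are stored as $n$. This is harmless: (2) and (3) remain valid when inputs and results are capped at $n$.

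The operation `Fill(v,t)` computes and stores $r_v(t)$. At the root it stores $t$. At any other node it applies (2), using
$$g_v(t)=\begin{cases}a_t,&t\le k,\\ r_v(t-k),&t>k.\end{cases}$$
It takes constant time, provided that the earlier entries of the same row and entry $t+1$ of the parent's row are already stored.

### 3.1 Lexicographic order

Visit $0^n$, then call the following procedure at the root.

```
Lex(v):
    Fill(v,1)
    visit v
    for x = N down to r_v(1):
        Fill(v, N-x+2)
        Lex(v·x)
```

The next lemma is the key point: one new entry of the parent's row per child is enough.

**Lemma 5.** Every call of `Fill` finds its inputs already stored.

*Proof.* Each row is filled in the order $t=1,2,\dots$, so its earlier entries are available.

Let $v=u\cdot x$. Every child $v\cdot y$ has $y\ge x+1$. So $v$ fills only entries with $t\le N-x+1$, and these need entries of the row of $u$ with index at most $N-x+2$. Exactly those entries of the row of $u$ were filled before $v$ was entered. ∎

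By Lemma 4(b), every node is visited once. The word $v$ is lexicographically smallest in its subtree. If $x>y$, every word in the subtree of $v\cdot x$ is smaller than every word in the subtree of $v\cdot y$, since they first differ at position $y$. So the order is lexicographic.

To avoid long chains of returns we use skip pointers, a standard device in loopless generation (cf. [8]). Write $v_i=(a_0,\dots,a_i)$. Let $p_k$ be the largest $i\in\{1,\dots,k\}$ with $a_i>r_{v_{i-1}}(1)$, or 0 if there is none. This is the depth of the deepest node on the path that has a next sibling.

We have $p_0=0$. On entering a node of depth $k\ge1$, set $p_k=k$ if $a_k>r_{v_{k-1}}(1)$, and $p_k=p_{k-1}$ otherwise. The node visited after $v=v_k$ is

- $v\cdot N$, if $r_v(1)\le N$;
- $v_{i-1}\cdot(a_i-1)$ with $i=p_k$, if $r_v(1)>N$ and $p_k>0$.

In the remaining case the algorithm stops. Each step writes one entry of the position list, resets its length, sets one pointer and calls `Fill` twice. So the delay is $O(1)$.

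Each step also creates exactly one 1. Hence the total number of 1s erased is at most the number of steps, and a bit array can be maintained in constant amortized time.

### 3.2 A cyclic Gray code with distance 2

Every non-leaf $v$ has the leaf $v\cdot N$ as a child. We visit one of $v$ and $v\cdot N$ on entering $v$, and the other on leaving it.

Let $W[0..N]$ be the bit array. Visit $W=0^n$, set $W[0]=1$, and call the following procedure at the root. The variable `e` is local to each call.

```
Gray(v):
    Fill(v,1)
    if r_v(1) > N:
        W[N] = 0;  visit W;  return
    e = W[N];  visit W
    Fill(v,2)
    for x = N-1 down to r_v(1):
        Fill(v, N-x+2)
        W[x] = 1;  Gray(v·x);  W[x] = 0
    W[N] = 1-e;  visit W
```

Each node that is entered fills its row on the same schedule as in `Lex`, so Lemma 5 applies. A call at a leaf $v$ visits $v$. In a call at a non-leaf $v$, the first and last visits are $v$ and $v\cdot N$ in some order. By induction, `Gray(v)` visits each node of the subtree of $v$ exactly once.

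Every call makes a visit within $O(1)$ steps of its start and within $O(1)$ steps of its end. So the delay is $O(1)$.

Two consecutive visits are of one of three kinds.

1. They are the first and last visits of one call. Only $W[N]$ changes.
2. One is made by the call at $v$ and the other by the call at a child $v\cdot x$. Only $W[x]$ and possibly $W[N]$ change.
3. They are the last visit of the call at $v\cdot x$ and the first visit of the call at $v\cdot(x-1)$. Then $W[x]$ and $W[x-1]$ change. The bit $W[N]$ is written in between only if $v\cdot(x-1)$ is a leaf. In that case $v\cdot x$ is also a leaf by Lemma 4(b), so $W[N]$ is already 0 and does not change.

The list begins with $0^n,\,10^{n-1}$ and ends with $10^{n-2}1$. It is therefore a cyclic Gray code with distance at most 2. For $n=5$ it is

```
00000 10000 10010 10100 10101 11001 11011
11010 11100 11110 11111 11101 11000 10001
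```

In both algorithms the rows fit in an $n\times n$ table, which needs no initialization. This proves Theorem 1 except for the memory bound.

**Prescribed prefixes.** Let $z$ be a prefix normal word of length $\ell<n$ that begins with 1, and let $v$ be its position list. The words of $\mathcal L_n$ with prefix $z$ are $v$ and the nodes in the subtrees of the children $v\cdot x$ with $x\ge\ell$.

Compute $r_v(1),\dots,r_v(n)$ by (3), and run either procedure from $v$, with its top-level `Fill` calls omitted and its top-level loop restricted to $x\ge\ell$. This lists these words with constant delay, using $O(n^2)$ preprocessing time and memory. Taking $z=1^s0^t1$ gives the words with a prescribed critical prefix, which [5] lists in $O(n)$ time each.

## 4. Linear memory

We store rows only near the leaves. Higher rows are recomputed when needed, and that work is spread over earlier visits.

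Put $q=\lceil2\log_2n\rceil$ and $H=4q+1$. Call a node *tall* if $h(v)\ge H$, and *short* otherwise. The root has height $N$. If it is short, then $n$ is bounded by an absolute constant and Section 3 suffices. So assume that the root is tall.

Ancestors of tall nodes are tall. For a tall node $v$, let $c(v)$ be the least $x$ such that $v\cdot x$ is a short child. It exists because $v\cdot N$ is a leaf. By Lemma 4(b), a child $v\cdot x$ is short exactly when $x\ge c(v)$. Thus both procedures make their calls at short children before their calls at tall children.

**Lemma 6.** If $v$ is tall, the subtree of $v\cdot c(v)$ has at least $2^q\ge n^2$ nodes.

*Proof.* If $g$ and $\pi$ are admissible and $g$ is infinite, then $g\circ\pi$ is admissible, because
$$g(\pi(i+j))\ge g(\pi(i)+\pi(j))\ge g(\pi(i))+g(\pi(j)).$$

Let $v$ have depth $k$, and put $c=c(v)$ and $z=v\cdot c$. We first show that $h(z)\ge2q$.

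If $c=r_v(1)$, then $g_v$ begins with $z$, so $h(z)\ge h(v)-1\ge 4q$.

Otherwise $u=v\cdot(c-1)$ is a tall child of $v$, so $g_u(k+1+H)\le N$. The sequence $\pi(i)=\max(i,2i-k)$ is strictly increasing and convex with $\pi(0)=0$, hence admissible. The admissible sequence $g_u\circ\pi$ begins with $v$, followed by $y=g_u(k+2)\ge c$. Its term of index $k+1+2q$ is
$$g_u(k+2+4q)=g_u(k+1+H)\le N.$$
Hence $h(z)\ge h(v\cdot y)\ge2q$ by Lemma 4(b).

Now let $d=k+1$ be the depth of $z$, so that $g_z(d+2q)\le N$. For any $S\subseteq\{d+q+1,\dots,d+2q\}$, let $\pi_S$ list $\{0,\dots,d+q\}\cup S$ in increasing order. If $i\le j$ and $\pi_S(i+j)$ is defined, then $i+j\le d+2q$, so $i\le d+q$. Therefore
$$\pi_S(i+j)\ge i+\pi_S(j)=\pi_S(i)+\pi_S(j),$$
and $\pi_S$ is admissible. The $2^q$ sequences $g_z\circ\pi_S$ are distinct nodes of the subtree of $z$. ∎

**Records.** The *record* of a tall node $v$ consists of $c(v)$ and $r_v(1),\dots,r_v(H+1)$. The root's record is explicit: $r_v(t)=t$ and $c(v)=\lfloor N/(H+1)\rfloor+1$, since $h((0,x))=\lfloor N/x\rfloor-1$.

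The record of any other tall node can be computed from its position list in $O(nH)$ time and $O(n)$ memory. First compute the $H+1$ row entries by (3). Then, for each child $v\cdot x$ in turn, compute the first $H$ entries of its row by (2). The child is short exactly when $r_{v\cdot x}(H)>N$, and this determines $c(v)$.

**The modified algorithms.** Suppose for the moment that the record of each tall node is available when that node is entered. Change both algorithms as follows.

- Each stack frame keeps $O(1)$ words: $a_k$, $r_v(1)$, the pointer $p_k$ or the bit `e`, whether $v$ is tall, and $c(v)$ if it is. So we can tell in constant time whether a child is tall.
- Tall nodes do not call `Fill`. We keep the record of the most recently entered tall node only.
- Short nodes store only the entries with $t\le H$. A call of `Fill` with $t>H$ is skipped, and reading such an entry returns $n$. This is the correct capped value, by Lemma 4(b).

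A short node reads only entries of its parent's row with index at most $H+1$. If the parent is tall, then it is the most recently entered tall node, because short children come first. So all required entries are available.

Heights strictly decrease along a path, so the stack contains at most $H$ short nodes. Their rows occupy $O(H^2)$ words. The total memory is $O(n+H^2)=O(n)$.

**Supplying the records on time.** Suppose a tall node $v=(a_0,\dots,a_k)$ has just been entered. The next tall node $v'$ to be entered is determined as follows.

- If $c(v)>r_v(1)$, then $v'=v\cdot(c(v)-1)$.
- Otherwise $v$ has no tall child. Take the largest $i\in\{1,\dots,k\}$ with $a_i>r_{v_{i-1}}(1)$. Then $v'=v_{i-1}\cdot(a_i-1)$, which is tall by Lemma 4(b) because $v_i$ is tall. If there is no such $i$, no tall node remains.

So $v'$ and its record can be computed in $O(nH)=O(n^2)$ steps, using a separate workspace of $O(n)$ words. This computation reads only $c(v)$ and the values $a_i$ and $r_{v_i}(1)$ for $i\le k$. These do not change while the subtree of $v\cdot c(v)$ is traversed.

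By Lemma 6, that traversal makes at least $n^2$ visits, all before $v'$ is entered. At each of these visits we carry out a sufficiently large constant number of steps of the computation, writing the new record to a second buffer. It is complete when $v'$ is entered, and we then exchange the pointers to the two buffers.

The delay remains $O(1)$. Preprocessing consists of initializing the word and the root's record, which takes $O(n)$ time. This completes the proof of Theorem 1. ∎

## 5. The critical prefix

Put $\lambda=\log_2n$ and assume that $n$ is large. We use two published results.

- **Balister and Gerke [1, Theorem 1].** There is a constant $b>0$ such that, for large $n$,
$$|\mathcal L_n|\ge2^{\,n-b\lambda^2}. \tag{4}$$
- **The cycle lemma [7].** If a sequence of $m$ terms from $\{1,-2\}$ has sum $\sigma>0$, then exactly $\sigma$ of its $m$ cyclic shifts have all nonempty partial sums positive.

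We will partition all binary words into classes with a product structure. In each class, very few words begin with a long run of 1s. On the other hand, in the class of a typical prefix normal word, an inverse-polynomial fraction of the words become prefix normal when $O(\log n)$ ones are prepended. Comparing the two counts bounds the first run.

### 5.1 Nonnegative walks

The *score* of a word is its number of 1s minus twice its number of 0s. It is congruent to the length modulo 3. Let $X_w(i)$ be the score of the prefix of $w$ of length $i$. Then $w$ is prefix normal if and only if
$$X_w(i+j)\le X_w(i)+X_w(j)\qquad\text{whenever } i+j\le|w|.$$
The *peak* of $w$ is $\max_iX_w(i)$.

Let $A(\ell)$ be the set of words of length $\ell$ all of whose prefixes have nonnegative score. Let $E(\ell)\subseteq A(\ell)$ consist of those whose score equals $\ell\bmod3\in\{0,1,2\}$.

Put $\eta=3/2^{2/3}<2$. If letters are chosen independently, each being 1 with probability $2/3$, then every word of length $\ell$ with nonnegative score has probability at least $\eta^{-\ell}$. Hence, for all $s\ge0$,
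$$\#\{\text{words of length }\ell\text{ with score}\ge0\text{ and prefix }1^s\}\le(2/3)^s\eta^\ell. \tag{5}$$
In particular, $|A(\ell)|\le\eta^\ell$.

**Lemma 7.** We have $|E(\ell)|=\Omega\bigl(\eta^\ell(\ell+1)^{-3/2}\bigr)$. At least half of the words in $E(\ell)$ have peak at most $18\sqrt{\ell+1}+2$.

*Proof.* Put $m=\ell+1$ and $\sigma=(\ell\bmod3)+1$, so that $\sigma\le\min(3,m)$. Let $U$ be the set of words of length $m$ and score $\sigma$. The words $1y$ with $y\in E(\ell)$ are exactly the words of $U$ whose nonempty prefixes all have positive score. The cycle lemma and Stirling's formula give
$$|E(\ell)|=\frac\sigma m\binom{m}{(2m+\sigma)/3}=\Omega(\eta^mm^{-3/2}).$$

Choose $u\in U$ uniformly, and then choose one of its $\sigma$ good cyclic shifts uniformly. The result is $1y$ with $y$ uniform in $E(\ell)$, because each $1y$ arises from exactly $m$ pairs of a word and a shift.

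Put $S_i=X_u(i)-i\sigma/m$. The increments of $S$ are a uniformly random ordering of $m$ fixed numbers with sum 0 and absolute value at most 3. So they have mean zero and nonpositive covariances, which gives $\mathbb E S_i^2\le9i$. Given the first $i$ increments, the next has mean $-S_i/(m-i)$. Hence $S_i/(m-i)$, for $i<m$, is a martingale. With $j=\lfloor m/2\rfloor$, Doob's maximal inequality gives
$$\Pr\Bigl(\max_{i\le j}|S_i|\ge t\Bigr)\le\frac{m^2}{t^2}\cdot\frac{9j}{(m-j)^2}\le\frac{18m}{t^2}.$$
Reversing $u$ gives the same bound for the indices $i\ge m-j$. Taking $t=9\sqrt m$, we get $\max_i|S_i|<9\sqrt m$ with probability at least $1-36/81>1/2$.

On this event every cyclic factor of $u$ has score at most $18\sqrt m+3$. So the peak of $y$ is at most $18\sqrt m+2$. ∎

### 5.2 Classes

For $w\in\{0,1\}^n$, let
$$M_w(i)=\min_{0\le j\le i}X_w(j).$$
Put two words in the same *class* if they have the same function $M$.

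The letters at which $M$ strictly decreases are 0s. They separate the word into possibly empty *segments*, whose positions and lengths $\ell_1,\dots,\ell_p$ depend only on the class. The class is exactly
$$\{\,y_1\,0\,y_2\,0\cdots0\,y_p:\ \ y_i\in E(\ell_i)\text{ for }i<p,\ \ y_p\in A(\ell_p)\,\}. \tag{6}$$
Indeed, each segment starts with $X=M$ and never goes below that level, so it lies in $A(\ell_i)$. A segment other than the last has score 0 or 1, since the next letter creates a new minimum, so it lies in $E(\ell_i)$. Conversely, all words in $E(\ell_i)$ have the same score, so every choice in (6) gives the same $M$.

In particular, the segments of a uniformly random word in a class are independent and uniform in their respective sets.

**Lemma 8.** Let $B\ge0$ be an integer. Suppose that the class of $y$ contains a prefix normal word, and that every segment of $y$ has peak at most $B$. Then $1^By$ is prefix normal.

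*Proof.* Let $w$ be a prefix normal word in the class, and put $M=M_w=M_y$. Given $i+j\le n$, choose $i'\le i$ and $j'\le j$ with $M(i)=X_w(i')$ and $M(j)=X_w(j')$. Then
$$M(i+j)\le X_w(i'+j')\le M(i)+M(j).$$
The hypothesis on peaks gives $M\le X_y\le M+B$.

Consider a factor of $1^By$ of length $i$. We must show that its score is at most that of the prefix of length $i$. This is clear if $i\le B$, so let $i>B$.

If the factor starts within $1^B$, it is obtained from the prefix by removing some initial 1s and appending equally many letters. This cannot increase the score.

Otherwise the factor lies within $y$, and for some $j$ its score is
$$X_y(j+i)-X_y(j)\le B+M(j+i)-M(j)\le B+M(i)\le B+X_y(i-B).$$
The right side is the score of the prefix of $1^By$ of length $i$. ∎

### 5.3 Proof of Theorem 2

Define $\delta>0$ by $\eta/2=2^{-2\delta}$, and put $T=(b+1)\lambda^2/\delta$. Let $B=\lceil C\lambda\rceil$, where the constant $C$ is so large that
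$$\delta B\ge2\lambda,\qquad B\ge18\sqrt{T+1}+2,\qquad T/B\le\lambda.$$
Call a segment *long* if its length exceeds $B$. Call a class *tame* if its long segments have total length at most $T$. Call a word *low* if all its segments have peak at most $B$.

**Step 1: few words lie outside tame classes.** Such a word has a family of disjoint intervals, each longer than $B$ and of nonnegative score, with total length greater than $T$. By (5), a uniformly random binary word has nonnegative score on a given interval $I$ with probability at most $2^{-2\delta|I|}$. These events are independent for disjoint intervals. Summing over all such families $\mathcal F$ bounds the probability by
$$\sum_{\mathcal F}\prod_{I\in\mathcal F}2^{-2\delta|I|}
\le2^{-\delta T}\prod_{I:\,|I|>B}\bigl(1+2^{-\delta|I|}\bigr)
\le2^{-\delta T}(1+n^{-2})^{n^2}\le3\cdot2^{-\delta T}.$$
By (4), at most $3\cdot2^{-\lambda^2}|\mathcal L_n|$ words lie outside tame classes.

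**Step 2: a tame class $K$ contains $\Omega(n^{-5/2}|K|)$ low words.** A segment that is not long always has peak at most $B$. There are at most $T/B\le\lambda$ long segments, each of length at most $T$.

By Lemma 7, each long segment other than the last segment has peak at most $B$ with probability at least $1/2$. If the last segment is long, the corresponding probability is at least
$$\frac{|E(\ell_p)|}{2|A(\ell_p)|}=\Omega(n^{-3/2}).$$
By independence, the fraction of low words is $\Omega(2^{-\lambda}n^{-3/2})=\Omega(n^{-5/2})$.

**Step 3: in any class $K$, at most $O(n^{3/2}(2/3)^s|K|)$ words begin with $1^s$.** If a word begins with $1^s$, then so does its first segment. That segment is uniform in a set of size at least $|E(\ell_1)|$. The claim follows from (5) and Lemma 7.

**Step 4: the first run of 1s.** Consider the tame classes that contain a prefix normal word. By Lemma 8, the map $y\mapsto1^By$ sends their low words injectively into $\mathcal L_{n+B}$. Prefixes of prefix normal words are prefix normal, so
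$$|\mathcal L_{n+B}|\le2^B|\mathcal L_n|\le2n^C|\mathcal L_n|.$$
By Step 2, these classes have total size $O(n^{C+5/2}|\mathcal L_n|)$. Steps 1 and 3 now give, for uniform $w\in\mathcal L_n$,
$$\Pr(w\text{ begins with }1^s)\le3\cdot2^{-\lambda^2}+O\bigl(n^{C+4}(2/3)^s\bigr).$$
This is $O(1/n)$ for $s=s_0:=\lceil(C+5)\lambda/\log_2(3/2)\rceil$.

**Step 5: the first run of 0s.** Suppose that $w\in\mathcal L_n$ does not begin with $1^{s_0}$, but $\mathrm{cr}(w)\ge2s_0$. Then its prefix of length $2s_0$ has fewer than $s_0$ ones, and hence so does every factor of that length. At most half of all words of length $2s_0$ have this property. Considering disjoint blocks, there are at most $2^{\,n-\lfloor n/(2s_0)\rfloor}$ such words $w$. By (4), this is $O(|\mathcal L_n|/n)$.

Together with Step 4, this shows that $\mathrm{cr}(w)<2s_0=O(\log n)$ with probability $1-O(1/n)$.

**Step 6: the lower bound.** Let $k=\lfloor\lambda/2\rfloor$. If $w\in\mathcal L_n$ has $\mathrm{cr}(w)<k$, then it does not begin with $1^k$, so it has no factor $1^k$. Considering disjoint blocks again, there are at most $2^n(1-n^{-1/2})^{\lfloor n/k\rfloor}$ such words. By (4), this too is $O(|\mathcal L_n|/n)$.

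Since $\mathrm{cr}(w)\le n$ always, the statement about the expectation follows. ∎

The amortized running time of the cool-lex algorithm of [2, 3] is at most a constant times the average critical prefix length [3]. Theorem 2 therefore also improves the bound for that algorithm from $O(\log^2n)$ to $O(\log n)$ per word.
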